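# Strategy-Proof and Efficient Computerized Adaptive Testing with Response Revision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main objection to response revision in computerized adaptive testing (CAT) is that examinees can exploit it. They can steer the selection of items, and they can learn from later items whether earlier answers were right. We study this problem against all strategies, for items scored right or wrong. We show that a conventional test scored on the final answers is strategy-proof only if it is not adaptive, and that an arbitrarily small discount on changed answers removes this obstruction. For every $\rho\in(0,1/2]$ we construct a test in which any answer may be changed at any time and a correction earns at least $1-\rho$ of full credit. In this test (i) no strategy increases the probability of reaching any cut score, by any amount, and (ii) with a suitable $\rho$, the score is asymptotically normal and efficient even when $o(n)$ of the $n$ answers are corrected. For regular item banks, the design loses the equivalent of $O(s+\log n)$ items when $s$ answers are corrected. No test, strategy-proof or not, achieves a smaller order.

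**Keywords:** Computerized adaptive testing, deficiency, incentive compatibility, item response theory, response revision, sequential design.

## 1. Introduction

A computerized adaptive test uses the answers already given to choose items that are informative about the examinee's ability $\theta$. Its large-sample theory is well developed. Chang and Ying [2] proved asymptotic normality for maximum-information designs under logistic models. Recent work treats multidimensional abilities [13, 14] and optimal error exponents [11]. In all of this work, an answer is final once it is given.

Examinees would like to correct their mistakes, but revision invites two kinds of abuse. In the strategy of Wainer [19], the examinee misses items on purpose, receives an easy test, and repairs the answers at the end. In the strategy of Kingsbury [12], the examinee infers from an easier item that the preceding guess was wrong, and changes it. The first strategy *steers* the design, while the second exploits a *leak* from it. Proposed remedies include review within blocks [17], an item pocket [9], and the insertion of non-adaptive items (see [3]). These proposals have been assessed by running particular strategies against them; see also [18].

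Wang, Fellouris and Chang [20] gave the first asymptotic theory for CAT with revision. Under the nominal response model they gave partial credit for corrections, and proved efficiency when the number of revisions is $o_p(n)$. They assumed that a revised answer follows a specified distribution, unaffected by what later items reveal, and they left binary items open. Their later paper [21] covers dichotomous models and examines deceptive strategies by simulation. To our knowledge, it has remained unknown whether an efficient CAT can allow revision and withstand *every* strategy. We answer this question for items scored right or wrong.

Our first contribution is negative. If a test is scored on the final answers in the usual way, then any adaptivity at all makes it manipulable (Theorem 3.1).

Our second and main contribution is a design that avoids this conclusion. Items are given in blocks of doubling size, each chosen from a slightly perturbed ability estimate. All displayed items stay open until the end. An answer changed after its block has been completed earns $1-\rho$ instead of $1$ if it is right. We prove that the score obtained by answering sincerely stochastically dominates the score of every other strategy (Theorem 4.1). This is an exact, finite-sample statement. It holds even for an examinee who knows the algorithm, the item parameters and his or her own ability. The score attains the Fisher information bound, and it still does so when $o(n)$ answers are corrected, for a suitable $\rho\to0$ (Theorem 4.2). Thus, corrections can receive asymptotically full credit.

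Our third contribution is the order of the cost. For regular banks, the design loses $O(s+\log n)$ items when $s$ answers are corrected (Theorem 4.3). Every test loses this order (Theorem 5.1). In particular, the loss for a sincere examinee has the same order as in the best CAT that forbids revision.

Several of our tools come from other fields. Incentives in adaptive questioning, without revision, are studied by Deb and Stewart [4] and by Echenique and Prasad [6]. Adding noise to limit the influence of one observation is the basic device of differential privacy [5]. McSherry and Talwar [15] used it to obtain approximate truthfulness, and Nissim, Smorodinsky and Tennenholtz [16] obtained exact truthfulness by adding a small strict incentive. We follow that principle. Here, however, one agent controls all the observations and can change them after seeing the output. Moreover, the comparison must hold at every cut score, including those far in the tails. The key step is therefore a pointwise bound on the value of steering *relative to* the value of one more point (Proposition 1).

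Section 2 describes the response model. Section 3 formulates the problem and proves the impossibility result. Section 4 presents and analyzes the design. Section 5 gives the lower bound, and Section 6 concludes.

## 2. Response Model

Each item has $m\ge2$ options and a parameter $b$ in a compact set $\mathbb B\subset\mathbb R^d$. As in [20], items with any parameter in $\mathbb B$ are available at every step. The ability $\theta$ lies in a nondegenerate compact interval $\Theta$. The probability of a right answer, $p(\theta,b)$, is infinitely differentiable near $\Theta\times\mathbb B$ and satisfies
$$1/m<p<1,\qquad \partial_\theta p>0 .$$
This covers the logistic and normal ogive models whenever their success probabilities exceed the chance level. We write
$$J(\theta,b)=\frac{(\partial_\theta p)^2}{p(1-p)},\qquad J^*(\theta)=\max_{b\in\mathbb B}J(\theta,b),$$
and we fix a measurable maximizer $\beta(\theta)$. For $u\in\mathbb R$ we set $\beta(u)=\beta(\Pi u)$, where $\Pi$ is the projection onto $\Theta$. Throughout, $H(x)=e^x/(1+e^x)$. The letter $C$ denotes constants that depend only on $\Theta,\mathbb B,p,\beta$, and the same is true of the constants in $O(\cdot)$.

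To discuss strategies, we must describe what the examinee knows. Item $i$ has a key $K_i\in\{1,\dots,m\}$, and the examinee obtains a private signal $Z_i$ by working on it. Given the item parameter $b$, the pair $(K_i,Z_i)$ is independent of the past and has a law that depends only on $b$ and the examinee. Let
$$q_i(k)=\mathsf P(K_i=k\mid Z_i,b),\qquad A_i\in\operatorname*{argmax}_k q_i(k),\qquad X_i=\mathbb 1\{A_i=K_i\}.$$
We call $A_i$ the *best answer*; any randomness used to break ties is included in $Z_i$. The examinee has ability $\theta$ if $\mathsf P(X_i=1\mid b)=p(\theta,b)$ for all $b$. We assume nothing else about the signals, and the test does not know their law. A blank is coded as the answer $0$, with $q_i(0)=0$.

One example is the *know-or-guess* examinee. Here the key is uniform, and the signal reveals it with probability $\eta(b)=(mp(\theta,b)-1)/(m-1)\in(0,1)$. Otherwise the signal is uninformative and $A_i$ is a uniform guess.

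Our sharp rates use two further conditions. Strategy-proofness and first-order efficiency need neither.

- **(L)** The function $\beta$ is Lipschitz.
- **(Q)** There are a measurable $\tau:\mathbb B\to\mathbb R$ and $c_1>0$ such that $J(\theta,b)\le J^*(\theta)\,[1-c_1(\theta-\tau(b))^2]$ on $\Theta\times\mathbb B$.

For instance, let $p=\lambda+(1-\lambda)H(a(\theta-b))$, with $a>0$ and $\lambda\in[0,1)$ fixed. Up to a constant, $\log J$ equals $2x-2\log(1+e^x)-\log(\lambda+e^x)$ at $x=a(\theta-b)$. This function has negative second derivative and a maximizer $x_0$. Hence (L) and (Q) hold when the difficulties range over an interval containing $\Theta-x_0/a$.

For $u\in\Theta$ we have $J(u,\beta(\theta))\le J(u,\beta(u))$, and so
$$J^*(\theta)-J(\theta,\beta(u))\le\int_u^\theta\big[\partial_\theta J(t,\beta(\theta))-\partial_\theta J(t,\beta(u))\big]\,dt .$$
Since $J$ is bounded away from zero, it follows that
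$$0\le\frac1{J(\theta,\beta(u))}-\frac1{J^*(\theta)}\le\begin{cases}C|u-\theta|&\text{in general},\\ C|u-\theta|^2&\text{under (L)}.\end{cases}\tag{2.1}$$

We estimate ability by inverting the response curve. There is a smooth function $g(x,b)$, defined for all $x\in\mathbb R$, such that
$$g(p(\theta,b),b)=\theta\ \text{ on }\Theta\times\mathbb B,\qquad C^{-1}\le g_x\le C,\qquad g_x=1\ \text{ for }x\notin(0,1).$$
Indeed, let $g^0$ be the inverse of $p(\cdot,b)$, defined near the compact set $\{(p(\theta,b),b)\}$. Take a smooth cutoff $\zeta_0$ that equals one on this set and is supported in the domain of $g^0$. Then integrate $\zeta_0 g^0_x+1-\zeta_0$ in $x$, starting from the value $\theta_0$ at $x=p(\theta_0,b)$ for a fixed $\theta_0\in\Theta$. For a block of $k$ items we use the bias-corrected inverse
$$\psi_{k,b}(x)=g(x,b)-\frac{x(1-x)}{2k}\,g_{xx}(x,b).$$
For all sufficiently large $k$,
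$$C^{-1}\le\psi_{k,b}'\le C,\qquad |\psi_{k,b}''|+|\psi_{k,b}'''|\le C .\tag{2.2}$$

**Lemma 1.** *Let $X_1,\dots,X_k$ be independent Bernoulli variables with mean $p=p(\theta,b)$. Let $0\le s\le k$ and $0\le\rho\le1$, and put*
$$Q=\sum_{i\le k}X_i-\rho\sum_{i\le s}X_i,\qquad \zeta=k\,[\psi_{k,b}(Q/k)-\theta],\qquad \alpha(b)=k\,[g(p-p\rho s/k,b)-\theta].$$
*Then*
$$\mathsf E\zeta=\alpha(b)+O(\rho s/k+k^{-1/2}),\qquad \operatorname{Var}\zeta\le k/J(\theta,b)+C(1+\rho s).$$
*Moreover, $|\alpha|\le C\rho s$, and under (L) the function $\alpha\circ\beta$ has Lipschitz constant at most $C\rho s$. If $s=0$, then $\zeta-(Q-kp)/\partial_\theta p$ has $L^2$ norm at most $C$.*

*Proof.* The variable $Q/k$ has mean $\bar p=p-p\rho s/k$ and variance $v/k$, where $v\le p(1-p)$ and $|v-\bar p(1-\bar p)|\le C\rho s/k$. Its third and fourth central moments are $O(k^{-2})$, and its sixth is $O(k^{-3})$. Taylor expansion at $\bar p$ gives
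$$\mathsf E\psi_{k,b}(Q/k)=g(\bar p,b)+g_{xx}(\bar p,b)\,\frac{v-\bar p(1-\bar p)}{2k}+O(k^{-3/2})$$
and
$$\operatorname{Var}\psi_{k,b}(Q/k)\le\psi_{k,b}'(\bar p)^2\,v/k+O(k^{-2}).$$
Since $\psi'_{k,b}(\bar p)=1/\partial_\theta p+O((1+\rho s)/k)$, the two moment formulas follow. The claims about $\alpha$ follow from
$$\alpha(b)=-\rho sp\int_0^1g_x(p-tp\rho s/k,b)\,dt.$$
When $s=0$, the difference in the last claim is $O(1+(Q-kp)^2/k)$. ∎

## 3. CAT Scored on the Final Answers

### 3.1. Problem formulation

A test displays $n$ items, singly or in groups, and reports a score $T$. It may use randomization, the keys, and all answers entered so far. Revision is unrestricted: a displayed item may be left blank or answered, and its answer may be changed any number of times before the test is submitted.

A *strategy* is any rule for entering and changing answers. It may use $\theta$, the law of the signals, the test's algorithm, a private random seed $\omega$, and the parameters and signals of all displayed items. The *sincere* strategy enters $A_i$ when item $i$ appears and never changes it. We call the test **strategy-proof** if, for every examinee with ability in $\Theta$ and every strategy $\sigma$,
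$$\mathsf P^\sigma(T\ge t)\le\mathsf P^{\rm sin}(T\ge t)\qquad\text{for all }t\in\mathbb R.\tag{3.1}$$

A useful test must also honor corrections, so we measure its accuracy in the presence of mistakes. An *$s$-lapse strategy* is sincere outside a nonrandom set $L$ of at most $s$ items. For $i\in L$, it enters a blank or an answer other than $A_i$, and replaces it by $A_i$ after the last item has appeared. In the spirit of Hodges and Lehmann [10], we define the *deficiency*
$$\mathcal D_s=\sup\big\{n^2J^*(\theta)\,\mathsf E(T-\theta)^2-n\big\},$$
where the supremum is over $\theta\in\Theta$, examinees with ability $\theta$, and $s$-lapse strategies. Since $(n+\mathcal D_s)/n^2\approx1/(n-\mathcal D_s)$, this quantity counts the items lost relative to the Fisher information bound for $n$ optimal items.

### 3.2. An impossibility result

Let $\mathbf b=(b_1,\dots,b_n)$ be the parameters of the displayed items. We call a test *conventional* if it has the following two properties.

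1. As long as no answer is changed, $b_i$ is drawn from a distribution that depends only on $b_1,\dots,b_{i-1}$ and on which earlier answers are right.
2. The score is $T=t(\mathbf b,x)+\xi$, where $x\in\{0,1\}^n$ records which final answers are right and $\xi$ is independent noise, possibly zero. The function $t$ is nondecreasing in $x$, and $t(\mathbf b,\mathbf 1)>t(\mathbf b,x)$ for $x\ne\mathbf 1=(1,\dots,1)$.

Weighted number-right scores with positive weights satisfy the second property. So do posterior means under nondegenerate priors, because $p/(1-p)$ increases in $\theta$. Let $\nu_x$ be the law of $\mathbf b$ obtained by feeding a fixed pattern $x$ to the selection rule.

**Theorem 3.1.** *If a conventional test is strategy-proof, then $\nu_x$ does not depend on $x$. That is, the test is not adaptive.*

*Proof.* Suppose otherwise. Choose a pattern $x^\circ$ with as few zeros as possible such that $\nu_{x^\circ}\ne\nu_{\mathbf 1}$, and let $S$ be its set of zeros. Let $\phi_x$ be the density of $\nu_x$ with respect to a common dominating measure $\nu$. The set $E=\{\phi_{x^\circ}>\phi_{\mathbf 1}\}$ has positive measure.

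Consider a know-or-guess examinee who answers sincerely until the end. If the guessed items are exactly those in $S$ and $\mathbf b\in E$, the examinee then adds $1$ modulo $m$ to every answer in $S$.

For $k\in\mathbb Z_m^S$, let $x(k)$ be the pattern whose zeros are $\{i\in S:k_i\ne0\}$. Consider the event that the guessed set is $S$ and $(K_i-A_i)_{i\in S}=k$. The joint density of this event and $\mathbf b$ is $\pi_S(\mathbf b)\,\phi_{x(k)}(\mathbf b)$, where
$$\pi_S(\mathbf b)=m^{-|S|}\prod_{i\notin S}\eta(b_i)\prod_{i\in S}(1-\eta(b_i))>0 .$$
The deviation changes the final pattern from $x(k)$ to $x(k-\mathbf 1)$. With $v(\mathbf b,x)=\mathsf EH(t(\mathbf b,x)+\xi)$, it therefore changes $\mathsf EH(T)$ by
$$\int_E\pi_S\sum_k\phi_{x(k)}\,\big[v(\mathbf b,x(k-\mathbf 1))-v(\mathbf b,x(k))\big]\,d\nu .$$
The brackets sum to zero over $k$. By minimality, $\phi_{x(k)}=\phi_{\mathbf 1}$ almost everywhere unless all $k_i\neq0$, in which case $x(k)=x^\circ$. The change thus equals
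$$\int_E\pi_S\,(\phi_{x^\circ}-\phi_{\mathbf 1})\sum_{k:\ \text{all }k_i\ne0}\big[v(\mathbf b,x(k-\mathbf 1))-v(\mathbf b,x^\circ)\big]\,d\nu .$$
Every bracket is nonnegative, and the one with $k=\mathbf 1$ is positive. Hence the deviation strictly increases $\mathsf EH(T)=\int\mathsf P(T\ge t)H'(t)\,dt$, contradicting (3.1). ∎

## 4. CAT with Discounted Revision

### 4.1. Setup

Fix a discount $\rho\in(0,1/2]$, and set
$$\gamma=c_0\rho,\qquad N=\lceil\gamma^{-2}\rceil .$$
The small constant $c_0>0$ depends only on $\Theta,\mathbb B,p,\beta$, and it will be chosen last. We assume $n\ge N$.

Let $R$ be the largest integer with $(2^R-1)N\le n$. The items form $R$ blocks. Block $j<R$ has $n_j=2^{j-1}N$ items, and block $R$ contains the rest. Then
$$n_1<3N,\qquad 2n_j\le n_{j+1}\le6n_j,\qquad n_j^{-1/2}\le\gamma .\tag{4.1}$$
Let $\delta_j=B/\sqrt{n_j}$. If (L) holds, we take for $B$ the constant $B_0\geq1$ of Lemma 3 below. Otherwise we take $B=1/\gamma$. For small $c_0$ we have $B_0\le B\le1/\gamma$ in both cases. Let $\xi,\xi_1,\xi_2,\dots$ be independent with distribution function $H$, and fix $U_0\in\Theta$.

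**Item selection.** In this section, $b_j$ denotes the common parameter of the items in block $j$. We set
$$b_j=\beta(U_{j-1}),\qquad \Lambda_j(c)=n_j\,\psi_{n_j,b_j}(c/n_j).$$
The items of the block are displayed together. When the examinee asks for the next block, the answers on record become the *provisional answers* $f_i$. If $F_j$ of them are right, the test computes
$$Y_j=\Lambda_j(F_j)/n_j,\qquad U_j=Y_j+\delta_j\xi_j .$$

**Scoring.** All items remain open until submission. Let $f_i'$ be the final answer to item $i$; in the last block, we set $f_i=f_i'$. Item $i$ earns the credit
$$c_i=\begin{cases}\mathbb 1\{f_i'=K_i\},&f_i'=f_i,\\ (1-\rho)\,\mathbb 1\{f_i'=K_i\},&f_i'\ne f_i.\end{cases}$$
With $Q_j$ the total credit in block $j$, the ability estimate and the reported score are
$$\hat\theta=\frac1n\sum_{j=1}^R\Lambda_j(Q_j),\qquad T=\hat\theta+\frac{\xi}{\gamma n}.$$

The design needs no calibration beyond $p$. For fixed $\rho$, the final noise is worth a bounded number of items. If $\rho$ were replaced by $0$ in the credits, the test would be conventional, so Theorem 3.1 shows that the discount cannot be dropped.

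We will allow the examinee to see the $U_j$, which only enlarges the set of strategies. Thus, the provisional answers in block $j$ are functions of $\omega$, the signals of blocks $1,\dots,j$, and $U_1,\dots,U_{j-1}$. The final answers are functions of $\omega$, all signals and $U_1,\dots,U_{R-1}$.

### 4.2. The value of steering

Fix $\theta\in\Theta$ and a twice continuously differentiable utility $\varphi$ of $n\hat\theta$ such that
$$\varphi'>0,\qquad|\varphi''|\le\gamma\varphi'.\tag{4.2}$$
Let $\ell_j$ be the density of $\delta_j\xi_j$. Since $H''=H'(1-2H)$ and $H'''=H'(1-6H+6H^2)$, we have
$$|\ell_j'|\le\ell_j/\delta_j,\qquad|\ell_j''|\le\ell_j/\delta_j^2,\qquad\int\ell_j'=\int\ell_j''=0 .\tag{4.3}$$

For a continuous function $\chi$, define $W_R^\chi(z,y)=\chi(z)$ and, backwards in $j$,
$$V_j^\chi(z,u)=\mathsf E\,W_j^\chi(z+n_jY,\,Y),\qquad W_{j-1}^\chi(z,y)=\int V_j^\chi(z,u)\,\ell_{j-1}(u-y)\,du .$$
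Here $Y=\psi_{n_j,\beta(u)}(F/n_j)$ with $F\sim\mathrm{Bin}(n_j,p(\theta,\beta(u)))$. In words, $W_j^\varphi(z,y)$ is the expected utility of continuing sincerely when the first $j$ blocks contribute $z$ to $n\hat\theta$ and $Y_j=y$. In particular,
$$V_1^\varphi(0,U_0)=\mathsf E^{\rm sin}\varphi(n\hat\theta).$$

Each of these functions is an average of translates of $\chi$ by bounded amounts, so $\partial_zW_j^\chi=W_j^{\chi'}$ for continuously differentiable $\chi$. The marginal value of credit is $w_j=W_j^{\varphi'}>0$. By (4.1)–(4.3),
$$|\partial_z\log w_j|\le\gamma,\qquad|\partial_y\log w_j|\le1/\delta_j\le\gamma n_j .\tag{4.4}$$

Our goal is to bound $\partial_yW_j^\varphi$ by a small multiple of $n_jw_j$. We need two facts about the binomial distribution. The first is a discrete $L^1$ Poincaré (Cheeger) inequality; compare [1].

**Lemma 2.** *Let $F\sim\mathrm{Bin}(k,p)$ with $0<p<1$, let $i_0=\lfloor(k+1)p\rfloor$, and let $e_0,\dots,e_k>0$.*

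*(i) If $|h_{i+1}-h_i|\le\min(e_i,e_{i+1})$ for all $i$, then $e_{i_0}+\mathsf E|h_F-h_{i_0}|\le C\sqrt k\,\mathsf Ee_F$.*

*(ii) If $|e_{i+1}-e_i|\le\varepsilon e_i$ for all $i$, then $\mathsf E[e_F|F-kp|]\le\big(\sqrt{k(1+\varepsilon)}+\varepsilon k\big)\mathsf Ee_F$.*

*Proof.* Write $P_i=\mathsf P(F=i)$. For $i=i_0+t$ with $t\ge0$,
$$\frac{P_{i+1}}{P_i}=\frac{(k-i)p}{(i+1)(1-p)}\le1-\frac{t}{(k+1)(1-p)}\le e^{-t/(k+1)}.$$
In the same way, $P_{i-1}/P_i\le e^{-t/(k+1)}$ for $i=i_0-t$. Summing products of these ratios gives $\mathsf P(F\ge i)\le C\sqrt kP_i$ for $i\ge i_0$, and $\mathsf P(F\le i)\le C\sqrt kP_i$ for $i\le i_0$. In particular, $1\le C\sqrt kP_{i_0}$. Part (i) now follows from
$$\mathsf E|h_F-h_{i_0}|\le\sum_{i>i_0}e_i\,\mathsf P(F\ge i)+\sum_{i<i_0}e_i\,\mathsf P(F\le i).$$

For (ii), we use the identity, valid for every function $G$,
$$\frac{d}{dp}\mathsf EG(F)=\frac{\mathsf E[(F-kp)G(F)]}{p(1-p)}=\frac{\mathsf E[(k-F)(G(F+1)-G(F))]}{1-p}.\tag{4.5}$$
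Taking $G(i)=e_i(i-kp)$ yields
$$\mathsf E[e_F(F-kp)^2]\le k\,\mathsf E[e_F(1+\varepsilon+\varepsilon|F-kp|)].$$
By the Cauchy–Schwarz inequality, $M=\mathsf E[e_F|F-kp|]/\mathsf Ee_F$ satisfies $M^2\le k(1+\varepsilon+\varepsilon M)$, which proves (ii). ∎

**Lemma 3.** *There is a constant $B_0\ge1$, depending only on $\Theta,\mathbb B,p$, with the following property. If $B\ge B_0$ and $\chi$ is continuously differentiable with $|\chi'|\le\varphi'$, then for every $j$,*
$$|\partial_yW_j^\chi|\le\frac{B_0}{B}\,n_jw_j,\qquad|\partial_y^2W_j^\chi|\le\gamma n_j^2w_j .$$

*Proof.* Both derivatives vanish for $j=R$. Suppose the claim holds for $j+1$. Fix $z$, and write
$$k=n_{j+1},\qquad h(y)=W_{j+1}^\chi(z+ky,y),\qquad e(y)=w_{j+1}(z+ky,y).$$
The induction hypothesis and (4.4) give
$$|h'|\le2ke,\qquad|(\log e)'|\le2\gamma k.\tag{4.6}$$

Fix $u$, and let $p=p(\theta,\beta(u))$ and $y_i=\psi_{k,\beta(u)}(i/k)$. Consecutive points $y_i$ are at most $C/k$ apart. Also $|y_{i_0}-\theta|\le C/k$, because $g(p,\beta(u))=\theta$. By (4.6),
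$$|h(y_{i+1})-h(y_i)|\le C\min\{e(y_i),e(y_{i+1})\},\qquad|h(y_{i_0})-h(\theta)|\le Ce(y_{i_0}).$$
Lemma 2(i) therefore gives
$$|V_{j+1}^\chi(z,u)-h(\theta)|\le C\sqrt k\;V_{j+1}^{\varphi'}(z,u).$$

The number $h(\theta)$ does not depend on $u$. By (4.3), we may subtract it inside the integrals for the $y$-derivatives of $W_j^\chi$. We obtain
$$|\partial_yW_j^\chi|\le C\sqrt k\,w_j/\delta_j,\qquad|\partial_y^2W_j^\chi|\le C\sqrt k\,w_j/\delta_j^2 .$$
Finally, $\sqrt k/\delta_j\le\sqrt6\,n_j/B$ and $1/\delta_j\le\gamma n_j$. The constant $C$ does not depend on $j$, $B$ or $\gamma$, so we may take $B_0=\max(1,\sqrt6\,C)$. ∎

**Proposition 1.** *For every $j$, we have $|\partial_yW_j^\varphi|\le C\gamma\,n_jw_j$ at every point $(z,y)$.*

*Proof.* If $B=1/\gamma$, this is Lemma 3. Suppose now that (L) holds and $B=B_0$, and let $j<R$. We keep the notation of the preceding proof, with $\chi=\varphi$.

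By (4.2), Lemma 3 also applies to $\chi=\varphi'/\gamma$. This gives $|\partial_z\partial_yW_{j+1}^\varphi|\le\gamma kw_{j+1}$. Together with the bounds on the other two second derivatives, it yields $|h''|\le4\gamma k^2e$. Write $\psi=\psi_{k,\beta(u)}$. Then (2.2), (4.6) and $1/k\le\gamma$ imply
$$h(y_{i+1})-h(y_i)=h'(y_i)\,\psi'(i/k)/k+O(\gamma e(y_i)).$$

The function $V_{j+1}^\varphi(z,u)=\mathsf Eh(y_F)$ is Lipschitz in $u$. Let a dot denote differentiation in $u$ through $\beta(u)$. By (4.5), for almost every $u$,
$$\partial_uV_{j+1}^\varphi=\mathsf E\big[h'(y_F)\,\Gamma(F/k)\big]+O\big(\gamma k\,\mathsf Ee(y_F)\big),$$
where
$$\Gamma(x)=\dot\psi(x)+\dot p\,\psi'(x)\,\frac{1-x}{1-p}.$$
Differentiating the identity $g(p(\theta,\beta(u)),\beta(u))=\theta$ in $u$ shows that $\Gamma(p)=O(1/k)$. Hence $|\Gamma(x)|\le C(|x-p|+1/k)$ on $[0,1]$, and
$$|\partial_uV_{j+1}^\varphi|\le C\,\mathsf E\big[e(y_F)(|F-kp|+\gamma k)\big].$$

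By (4.6), Lemma 2(ii) applies with $\varepsilon=C\gamma$. Since $\sqrt k\le\gamma k$, we get $|\partial_uV_{j+1}^\varphi|\le C\gamma kV_{j+1}^{\varphi'}$. Integrating against $\ell_j(u-y)$ and using $k\le6n_j$ completes the proof. ∎

### 4.3. Strategy-proofness

**Theorem 4.1.** *There is $c_0>0$ such that, for every $\rho\in(0,1/2]$ and every $n\ge N$, the test of Section 4.1 is strategy-proof. Moreover, for every examinee, every strategy $\sigma$ and every $\varphi$ satisfying (4.2),*
$$\mathsf E^\sigma\varphi(n\hat\theta)\le\mathsf E^{\rm sin}\varphi(n\hat\theta).\tag{4.7}$$
*In particular, sincere answering maximizes the expectation of the estimate $\hat\theta$, which contains no final noise.*

*Proof.* We have $\mathsf P(T\ge t)=\mathsf EH(\gamma(n\hat\theta-nt))$, and $z\mapsto H(\gamma(z-nt))$ satisfies (4.2). It therefore suffices to prove (4.7). Fix a strategy, and define
$$x_i=\mathbb 1\{f_i=K_i\},\qquad\Delta_i=q_i(A_i)-q_i(f_i)\ge0,\qquad\kappa=1-\rho/2 .$$
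We introduce the virtual credit $\tilde c_i=x_i+\kappa\Delta_i$. It ignores the revision and instead refunds most of the expected loss from a poor provisional answer. We show that the virtual credits are worth at least as much as the real ones, and then that sincerity is optimal under the virtual credits.

*Step 1: the leak.* We replace $c_i$ by $\tilde c_i$ in $\varphi(n\hat\theta)$, one item at a time, leaving the strategy and the selected items unchanged. Consider item $i$ in block $j$. Condition on $\omega$, all signals, $U_1,\dots,U_{R-1}$, and all keys other than $K_i$. This fixes all answers and all other credits, real or virtual. The utility becomes a function $G$ of the credit of item $i$. By (2.2), (4.1) and (4.2),
$$G'>0,\qquad|(\log G')'|\le C\gamma .$$

If $f_i'=f_i$, then $c_i=x_i\le\tilde c_i$, and there is nothing to prove. Suppose $f_i'\ne f_i$, so that $j<R$. In the joint density of the keys, the signals and the $U$'s, the key $K_i$ appears only in the factors $q_i(K_i)$ and $\ell_j(U_j-Y_j)$. Changing $K_i$ moves $Y_j$ by at most $C/n_j$. By (4.3), this changes $\log\ell_j(U_j-Y_j)$ by at most $C/(n_j\delta_j)\le C\gamma$. The conditional law $\tilde q$ of $K_i$ therefore satisfies
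$$e^{-C\gamma}q_i\le\tilde q\le e^{C\gamma}q_i .$$

All credits lie in $[0,2]$. Taking conditional expectations, we find
$$\mathsf EG(c_i)-G(0)=\tilde q(f_i')\,[G(1-\rho)-G(0)]\le e^{C\gamma}(1-\rho)\,q_i(A_i)\,G'(0),$$
whereas
$$\mathsf EG(\tilde c_i)-G(0)\ge e^{-C\gamma}G'(0)\,[\tilde q(f_i)+\kappa\Delta_i]\ge e^{-C'\gamma}\kappa\,q_i(A_i)\,G'(0).$$
Now $\kappa/(1-\rho)\ge1+\rho/2$ and $\gamma=c_0\rho$. For small $c_0$, the second expression is thus at least the first. After all replacements, we have
$$\mathsf E^\sigma\varphi(n\hat\theta)\le\mathsf E^\sigma\varphi(\tilde S_R),\qquad\tilde S_j=\sum_{l\le j}\Lambda_l(\tilde Q_l),\tag{4.8}$$
where $\tilde Q_l$ is the total virtual credit in block $l$.

*Step 2: steering.* Let $\mathcal G_j$ be generated by $\omega$, the keys and signals of the first $j$ blocks, and $U_1,\dots,U_j$. We claim that
$$\mathsf E\big[W_j^\varphi(\tilde S_j,Y_j)\mid\mathcal G_{j-1}\big]\le V_j^\varphi(\tilde S_{j-1},U_{j-1}).\tag{4.9}$$

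Condition on $\mathcal G_{j-1}$ and on the signals of block $j$. The provisional answers in this block are then fixed, and its keys are independent with laws $q_i$. We have $W_j^\varphi(\tilde S_j,Y_j)=G(\tilde Q_j,F_j)$, where now
$$G(c,x)=W_j^\varphi\big(\tilde S_{j-1}+\Lambda_j(c),\ \Lambda_j(x)/n_j\big).$$
By (2.2), (4.4) and Proposition 1, the partial derivative $G_c$ is positive, $\log G_c$ is $C\gamma$-Lipschitz in each argument, and $|G_x|\le C\gamma G_c$.

We replace $f_i$ by $A_i$, one item at a time. When treating item $i$, condition also on the other keys of the block. Let $c$ be the total virtual credit of the other items, and let $x$ be their number of right answers. Put $q=q_i(f_i)$ and
$$G_0=qG(c+1,x+1)+(1-q)G(c,x).$$
Before the replacement, the expectation of $G$ is
$$qG(c+1+\kappa\Delta_i,x+1)+(1-q)G(c+\kappa\Delta_i,x)\le G_0+\kappa\Delta_i\,e^{C\gamma}G_c(c,x).$$
After the replacement, the refund vanishes and the success probability is $q+\Delta_i$. The expectation becomes
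$$G_0+\Delta_i\int_0^1(G_c+G_x)(c+t,x+t)\,dt\ge G_0+\Delta_i\,(1-C\gamma)\,e^{-C\gamma}G_c(c,x).$$
Since $\kappa=1-\rho/2$, the replacement does not lower the expectation when $c_0$ is small. Once all answers are replaced, both arguments of $G$ equal the sum of the $X_i$ over the block. Given $\mathcal G_{j-1}$, this sum is $\mathrm{Bin}(n_j,p(\theta,b_j))$, which proves (4.9).

For $j\ge2$, averaging the right side of (4.9) over $\xi_{j-1}$ gives $W_{j-1}^\varphi(\tilde S_{j-1},Y_{j-1})$. Iterating from $j=R$ down to $j=1$, we conclude that
$$\mathsf E^\sigma\varphi(\tilde S_R)\le V_1^\varphi(0,U_0)=\mathsf E^{\rm sin}\varphi(n\hat\theta).$$
Together with (4.8), this proves (4.7). ∎

### 4.4. Asymptotic analysis

We now consider an examinee whose final answers are the best answers, but whose provisional answers may differ from them. Let $D_j$ be the number of items in block $j$ with $f_i\ne A_i$, and let $D=\sum_jD_j$. Let $F_j^\circ$ be the sum of the $X_i$ over block $j$, and put $Y_j^\circ=\Lambda_j(F_j^\circ)/n_j$. Then (2.2) gives
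$$|\Lambda_j(Q_j)-n_jY_j^\circ|\le C\rho D_j,\qquad|U_j-\theta|\le|Y_j^\circ-\theta|+CD_j/n_j+\delta_j|\xi_j| .\tag{4.10}$$
By Lemma 1, $\mathsf E(Y_j^\circ-\theta)^2\le C/n_j$. In the next theorem, the corrected items may be chosen adaptively.

**Theorem 4.2.** *Let $\rho=\rho_n$ satisfy $\rho_n\sqrt n\to\infty$. Suppose that $f_i'=A_i$ for all $i$ and that $\rho_nD/\sqrt n\to0$ in probability. Then*
$$\sqrt n\,(T-\theta)\to\mathcal N\big(0,[J^*(\theta)]^{-1}\big),$$
*and the same holds for $\hat\theta$. In particular, for any sequence $s_n=o(n)$, the choice $\rho_n=(4+s_n+\log n)^{-1/2}$ is efficient whenever $\mathsf P(D\le s_n)\to1$.*

*Proof.* By (4.10) and the last claim of Lemma 1,
$$n(T-\theta)=\sum_{j=1}^R\frac{F_j^\circ-n_jp(\theta,b_j)}{\partial_\theta p(\theta,b_j)}+O_p(R+\rho D+\gamma^{-1}).$$
The remainder is $o_p(\sqrt n)$, since $R\le C\log n$. When written item by item, the sum is a martingale with bounded increments and predictable variation $\sum_jn_j/J(\theta,b_j)$. By (2.1), (4.1) and (4.10), this variation differs from $n/J^*(\theta)$ by at most
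$$CN+C\sum_{j<R}n_j|U_j-\theta|=O_p\big(\gamma^{-2}+D+\sqrt n/\gamma\big).$$
The assumptions imply $D=o_p(n)$, so this difference is $o_p(n)$. The martingale central limit theorem [8, Corollary 3.1] gives the result for $T$. Finally, $T-\hat\theta=o_p(n^{-1/2})$. ∎

Theorems 4.1 and 4.2 together show that the usual lower confidence bound for $\theta$ remains valid under manipulation. If $\rho_n\sqrt n\to\infty$, then for *any* sequence of strategies and any $z$,
$$\limsup_n\mathsf P\big(\sqrt{nJ^*(\theta)}\,(T-\theta)\ge z\big)\le\mathsf P(\mathcal N(0,1)\ge z).$$

**Theorem 4.3.** *Under (L), the test of Section 4.1 satisfies*
$$\mathcal D_s\le C\,(\log n+\rho^{-2}+\rho^2s^2).$$
*In particular, if $s+\log n\le n/C$, then the choice $\rho=(4+s+\log n)^{-1/2}$ gives a strategy-proof test with $\mathcal D_s\le C(s+\log n)$.*

*Proof.* For an $s$-lapse strategy, the counts $D_j$ are nonrandom and $D\le s$. Put $d_j^2=\mathsf E(\Pi U_{j-1}-\theta)^2$. We have $n_1d_1^2\le CN$. Since $B=B_0$ and $D_j\le n_j$, (4.10) gives $n_{j+1}d_{j+1}^2\le C(1+D_j)$. Hence
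$$\sum_jn_jd_j^2\le C(\rho^{-2}+\log n+s).\tag{4.11}$$

Define
$$\zeta_j=\Lambda_j(Q_j)-n_j\theta,\qquad a_j=\mathsf E[\zeta_j\mid\mathcal G_{j-1}],\qquad M_j=\sum_{l\le j}(\zeta_l-a_l).$$
Lemma 1 applies conditionally on $\mathcal G_{j-1}$, with $k=n_j$ and $D_j$ in place of $s$. Together with (2.1), it gives
$$\mathsf EM_R^2\le\frac n{J^*(\theta)}+C\Big(\sum_jn_jd_j^2+R+\rho s\Big),\qquad\Big|\sum_ja_j\Big|\le C(1+\rho s).$$

It remains to control the cross term. Let $\alpha_j$ be the function $\alpha$ of Lemma 1 for block $j$. The number $\alpha_j(\beta(\theta))$ is nonrandom, $a_j$ is $\mathcal G_{j-1}$-measurable, and $\mathsf EM_{j-1}^2\le Cn_j$. Therefore
$$|\mathsf E[M_Ra_j]|=\big|\mathsf E\big[M_{j-1}\{a_j-\alpha_j(\beta(\theta))\}\big]\big|\le C\sqrt{n_j}\,\big(\rho D_jd_j+\rho D_j/n_j+n_j^{-1/2}\big).$$
The sum of these bounds over $j$ is at most $C(\rho^2s^2+\sum_jn_jd_j^2+R)$.

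Now $n(T-\theta)=M_R+\sum_ja_j+\xi/\gamma$, where $\xi$ is independent of the other terms and has mean zero. Using (4.11), we obtain
$$n^2\,\mathsf E(T-\theta)^2\le\frac n{J^*(\theta)}+C(\log n+\rho^{-2}+s+\rho^2s^2).$$
The first claim follows because $2s\le\rho^{-2}+\rho^2s^2$. In the second claim, the restriction on $s$ ensures that $n\ge N$. ∎

## 5. A Lower Bound for All Designs

The next theorem shows that the order in Theorem 4.3 cannot be improved. It allows item-by-item selection and arbitrary scoring, and it does not require strategy-proofness. The proof uses the van Trees inequality in the standard way; see Gill and Levit [7]. Here $b_i$ again denotes the parameter of item $i$.

**Theorem 5.1.** *Under (Q), there is $c_2>0$ such that every test satisfies*
$$\mathcal D_s\ge c_2(s+\log n)-C,\qquad0\le s\le n.$$
*Moreover, every strategy-proof conventional test satisfies $\mathcal D_0\ge c_2n-C$.*

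*Proof.* Take a know-or-guess examinee who leaves the first $s$ items blank until the end and is otherwise sincere. Given $X_i$, the law of $(K_i,A_i)$ does not depend on $\theta$. The likelihood of the test's data is thus proportional to $\prod_ip(\theta,b_i)^{X_i}(1-p(\theta,b_i))^{1-X_i}$, where the product runs over the answered items. Its logarithmic derivative $S(\theta)$ is a sum of martingale differences. It has mean zero and variance $I(\theta)=\mathsf E_\theta\sum_iJ(\theta,b_i)$.

Give $\theta$ a smooth prior density $\pi$ that vanishes at the ends of $\Theta$ and has finite Fisher information. For any estimator $\tilde\theta$ with finite risk, integration by parts gives $\mathsf E[(\tilde\theta-\theta)(S+\pi'/\pi)]=1$. By the Cauchy–Schwarz inequality, for any positive continuous weight $v$,
$$\mathsf E\big[v(\theta)(\tilde\theta-\theta)^2\big]\cdot\mathsf E\Big[\frac{I(\theta)+(\pi'/\pi)^2}{v(\theta)}\Big]\ge1 .\tag{5.1}$$

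When $b_i$ is selected, at most $(i-1-s)^+$ items have been answered. Apply (5.1) to those data, with $v=1$ and $\tilde\theta=\tau(b_i)$. Summing over $i$ gives
$$\sum_{i=1}^n\mathsf E(\tau(b_i)-\theta)^2\ge\frac1C\sum_{i=1}^n\frac1{1+(i-1-s)^+}\ge\frac{s+\log(n-s+1)}{C}\ge\frac{s+\log n}{2C}.\tag{5.2}$$

Next, apply (5.1) to all the data, with $v=J^*$ and $\tilde\theta=T$. By (Q) and (5.2), the second factor in (5.1) is at most $n-x$, where $x=c_2(s+\log n)-C$. Hence
$$\mathsf E[J^*(\theta)(T-\theta)^2]\ge\frac1{n-x}\ge\frac{n+x}{n^2},$$
which proves the first claim.

For a strategy-proof conventional test and a sincere examinee, Theorem 3.1 shows that $\mathbf b$ is independent of $\theta$. Each term on the left of (5.2) is then at least the variance of $\pi$, and the same argument proves the second claim. ∎

## 6. Conclusions

For items scored right or wrong, response revision is compatible with both efficiency and exact resistance to manipulation. The way in which corrections are credited is decisive. Under (L) and (Q), a strategy-proof conventional test loses a number of items of order $n$. With a discount on changed answers, which may tend to zero, the loss falls to order $s+\log n$, and no test achieves a smaller order. The guarantee requires no model of revision behavior and no calibration beyond the usual response curves.

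Some limitations remain. We did not optimize $c_0$ or $B_0$, and the first block required by our proof may be longer than an operational test. Finding good constants for short tests is the main practical question. The best choice of $\rho$ uses an upper bound on the number of corrections, although strategy-proofness holds for every choice. The exact guarantee at cut scores uses the small noise in $T$; for $\hat\theta$ itself, we prove optimality for the utilities in (4.2). Finally, we have not treated finite pools with exposure constraints, or models that give different credit to different wrong options.
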